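\documentclass{amsart}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\numberwithin{equation}{section}

\usepackage{amsmath,amssymb}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\nsupp}{\operatorname{nsupp}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}

\begin{document}

\title[Hasse invariants at every slope]{Hasse invariants and Dwork's formula at every slope for arbitrary families of exponential sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Adolphson and Sperber expressed the leading $p$-adic term of any family of exponential sums through mod $p$ solutions of $A$-hypergeometric systems. We prove exact formulas in the same generality. Every vertex of the generic Newton polygon has a Hasse invariant, and wherever it is nonzero the product of the corresponding eigenvalues of Frobenius is given by a limit of ratios of $A$-hypergeometric determinants. Similar limits give the $L$-function of every member of the family. The eigenvalues of least slope are given by finitely many explicit $A$-hypergeometric series.
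\end{abstract}
\maketitle

\section{Introduction}

Let $p$ be odd and let $H$ be the Hasse invariant of the Legendre family of elliptic curves. Two classical facts connect $H$ with the series $F={}_2F_1(1/2,1/2,1;\Lambda)$. By Igusa\cite{I}, $H$ satisfies the differential equation of $F$ modulo $p$. By Dwork\cite{D1}, the ratio $\cU(\Lambda)=(-1)^{(p-1)/2}F(\Lambda)/F(\Lambda^p)$ continues analytically to the region $|\Lambda|\leq 1$, $|H(\Lambda)|=1$, its reduction is $H$, and an ordinary fibre $\lambda\in\FF_{p^d}$ has unit root
\[ \cU(\hat\lambda)\,\cU(\hat\lambda^p)\cdots\cU(\hat\lambda^{p^{d-1}}), \]
where $\hat\lambda$ is the Teichm\"uller lifting. Adolphson and Sperber\cite{AS1} extended the reduction mod $p$ of this formula to arbitrary families of exponential sums. Here we extend the formula itself, to arbitrary families and to roots of every slope.

Let $p$ be any prime, $q=p^a$, $A=\{{\bf a}_1,\dots,{\bf a}_N\}\subseteq\ZZ^n$, and ${\bf e}\in\ZZ^n$. Fix $\pi$ with $\pi^{p-1}=-p$ and normalize the valuation by $\ord\pi=1$. Let $\omega$ be the Teichm\"uller character of $\FF_q$, and let $\Psi$ be the additive character of $\FF_q$ obtained through the trace from the character of $\FF_p$ whose value at $1$ is $\equiv 1+\pi\pmod{\pi^2}$. For $Q=q^d$ and $\lambda\in\FF_Q^N$ put $f_\lambda=\sum_j\lambda_jx^{{\bf a}_j}$ and
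\begin{equation}\label{sum}
S_k(\lambda)=\sum_{x\in(\FF_{Q^k}^\times)^n}\omega({\rm Norm}\,x)^{-{\bf e}}\,\Psi({\rm Trace}\,f_\lambda(x)),
\end{equation}
with norm and trace taken to $\FF_q$. Dwork's Fredholm determinant is the entire function
\[ C(\lambda,t)=\exp\bigg(-\sum_{k\geq1}\frac{S_k(\lambda)}{(Q^k-1)^n}\frac{t^k}{k}\bigg)=\prod_{i\geq 1}(1-\rho_it),\qquad \ord\rho_1\leq\ord\rho_2\leq\cdots, \]
where $\rho_i=0$ is allowed. It carries the same information as the $L$-function, since
\[ \exp\bigg(\sum_{k\geq 1}S_k(\lambda)\frac{t^k}{k}\bigg)=\prod_{i=0}^nC(\lambda,Q^{n-i}t)^{(-1)^{i+1}\binom ni}. \]

The main theorem of \cite{AS1} (Theorem 6.6 there) gives a lower bound for $\ord S_1(\lambda)$, together with a polynomial that is nonzero at $\lambda$ exactly when the bound is attained. This polynomial is a sum of products of mod $p$ solutions $F_\gamma$ of $A$-hypergeometric systems. We replace the $F_\gamma$ by the solutions in characteristic $0$
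\begin{equation}\label{Edef}
E_\gamma(\Lambda)=\sum_{\substack{u\in\NN^N\\ \sum_j u_j{\bf a}_j=\gamma}}\frac{(\pi\Lambda_1)^{u_1}\cdots(\pi\Lambda_N)^{u_N}}{u_1!\cdots u_N!}.
\end{equation}

Our main result is Theorem~\ref{main}. Let $(r,\nu_r)$ be any vertex of the generic Newton polygon of $C$. We construct a nonzero polynomial $\cH\in\FF_p[\Lambda]$ such that, for all $d$ and all $\lambda\in\FF_{q^d}^N$, one has $\ord(\rho_1\cdots\rho_r)\geq d\nu_r$, with equality if and only if $\cH(\lambda)\neq0$. In that case
\[ \rho_1\cdots\rho_r=\cU(\hat\lambda)\,\cU(\hat\lambda^q)\cdots\cU(\hat\lambda^{q^{d-1}}),\qquad \cU(\Lambda)=\lim_{s\to\infty}\frac{W_{s+1}(\Lambda)}{W_s(\Lambda^q)}. \]
Here $W_s$ is a fixed linear combination of $r\times r$ determinants $\det(E_{q^s\beta'-\beta})$, the function $\cU$ is analytic on the whole region $|\cH|=1$ of the unit polydisk, and $\pi^{-\nu_r}\cU$ reduces to $\cH$. Nothing is assumed about $A$, ${\bf e}$, or $p$; the family need be neither nondegenerate nor ordinary.

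Matrices of the same kind give the individual roots (Theorem~\ref{roots}). They yield the exact value of the sum and of its $L$-function for every $\lambda$, also when some variables are affine (Theorem~\ref{Lfunction} and the remark following it). At the first vertex the Frobenius matrix is characterized, as in Dwork's formula, by a functional equation between fixed $A$-hypergeometric series with bounded coefficients (Theorem~\ref{first}). For toric sums we also decompose the mod $p$ monodromy at that vertex into irreducible representations (Theorem~\ref{irred}). Our formulas are fully explicit only at the first vertex. At the others we prove that suitable determinants exist, but give no closed rule for selecting them.

We describe the closest earlier work. Blache\cite{B2} proved a congruence along the first slope for untwisted sums on affine space, and in \cite{B1} he found the first vertex when a certain determinant is nonzero; Example 2 below shows that, in our setting, this determinant can vanish identically. Hasse polynomials for the whole polygon are known in special cases, such as polynomials in one variable with $p$ large\cite{BF}. Exact hypergeometric formulas are known for the unit root of untwisted toric sums\cite{AS2}, for hypersurfaces whose Hasse--Witt matrices are invertible\cite{AS4,BV,V}, and for all roots of the hyperkloosterman and generalized Airy families (see \cite{ASZ} and the work of Zhang discussed there, which also uses exterior powers). The series of Section 6 were studied in \cite{AS3,AS5}, where their integrality and their behavior under Frobenius are treated.

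For $F$-crystals of finite rank, semicontinuity of Newton polygons and slope filtrations are due to Grothendieck and Katz\cite{K}, and purity of the Newton stratification to de Jong and Oort\cite{JO}. Ordinary operators of infinite rank are treated by Wan\cite{W}. We prove what we need of this theory directly.

\section{$A$-hypergeometric systems and Dwork's matrix}

For $u\in\ZZ^N$ write $Au=\sum_ju_j{\bf a}_j$ and $|u|=\sum_ju_j$. For $u\in\NN^N$ put $u!=\prod_ju_j!$, let $w_p(u)$ be the sum of the base $p$ digits of all the $u_j$, and let $u!!$ be the product of the factorials of these digits. We use the classical congruence
\begin{equation}\label{anton}
\pi^{|u|}/u!\equiv\pi^{w_p(u)}/u!!\pmod{\pi^{w_p(u)+1}}.
\end{equation}
The valuation of a series, or of a matrix, is the infimum of the valuations of its coefficients or entries.

Put $\partial_j=\partial/\partial\Lambda_j$. The ($p$-adically normalized) $A$-hypergeometric system with parameter $\gamma$ consists of the operators
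\[ \prod_{l_j>0}(\partial_j/\pi)^{l_j}-\prod_{l_j<0}(\partial_j/\pi)^{-l_j}\quad(l\in\ZZ^N,\ Al=0),\qquad \sum_j{\bf a}_j\Lambda_j\partial_j-\gamma. \]
The series $E_\gamma$ is the coefficient of $x^\gamma$ in $\exp(\pi f_\Lambda(x))$. It has integral coefficients, and it solves this system because $\partial_jE_\gamma=\pi E_{\gamma-{\bf a}_j}$. When $\gamma$ is good in the sense of \cite{AS1}, the terms of lowest degree of $E_\gamma$ form a lifting of $F_\gamma$ multiplied by a power of $\pi$. Call $A$ {\it pointed\/} if its convex hull does not contain the origin. In that case every $E_\gamma$ is a polynomial.

To prepare for affine sums, fix $m$ with $0\leq m\leq n$ such that the last $n-m$ coordinates of each ${\bf a}_j$ are nonnegative and those of ${\bf e}$ are zero. The sums (\ref{sum}) correspond to $m=n$. Put
\[ V=\Big\{\beta\in\frac{\bf e}{q-1}+\ZZ^n\ \Big|\ \text{the last $n-m$ coordinates of $\beta$ are positive}\Big\}. \]
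Let $\sigma$ be the substitution $\Lambda\mapsto\Lambda^q$. For a matrix $X$ we denote by $X(B,B')$ the submatrix with rows $B$ and columns $B'$, and for square $X$ we put
\[ X_s=XX^\sigma\cdots X^{\sigma^{s-1}}. \]

Write $\prod_j\exp\pi(t_j-t_j^q)=\sum_{u\in\NN^N}\theta_ut^u$. By Dwork's estimate for his splitting function, $\ord\theta_u$ is at least a fixed positive multiple of $|u|$. Define $V\times V$ matrices by
\[ \Theta(\beta,\beta')=\sum_{Au=q\beta'-\beta}\theta_u\Lambda^u,\qquad E^{(s)}(\beta,\beta')=E_{q^s\beta'-\beta}(\Lambda). \]
If $\beta\in V$, $\beta'\in\beta+\ZZ^n$, and $q^s\beta'-\beta\in\NN A$, then $\beta'\in V$. It follows that $\Theta_s(\beta,\beta')$ is the coefficient of $x^{q^s\beta'-\beta}$ in $\exp\pi\big(f_\Lambda(x)-f_{\Lambda^{q^s}}(x^{q^s})\big)$ and that
\begin{equation}\label{EQ}
E^{(s)}=\Theta_s\,(E^{(0)})^{\sigma^s},\qquad E^{(0)}\equiv I\pmod\pi.
\end{equation}
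The next lemma is due to Blache\cite{B2}.

\begin{lemma}\label{theta}
If all $u_j<q$, then $\theta_u=\pi^{|u|}/u!$. Otherwise $\ord\theta_u>w_p(u)$.
\end{lemma}

\begin{proof}
The first assertion is clear, and for the second we may take $N=1$. The series $\sum c_it^i$ over $\ZZ_p[\pi]$ with $\ord c_i\geq w_p(i)$ form a ring ${\mathcal D}$ containing $\exp(\pm\pi t^q)$. By (\ref{anton}), $\exp(\pi t)\equiv\exp(\pi t^q)\sum_{i<q}(\pi t)^i/i!$ modulo $\pi{\mathcal D}$. Multiply by $\exp(-\pi t^q)$.
\end{proof}

\section{The $p$-weight of a closed walk}

Make $V$ into a directed graph with an edge $\beta\to\beta'$, labeled $u$, for each $u\in\NN^N$ with $Au=q\beta'-\beta$. The label of a walk $\beta_0\to\cdots\to\beta_k$ with edge labels $u^{(0)},\dots,u^{(k-1)}$ is $u=\sum_iq^iu^{(i)}$; it satisfies $Au=q^k\beta_k-\beta_0$. Put $[k]=\{0,\dots,q^k-1\}^N$ and
\[ U_k=\{u\in[k]\mid Au\in(q^k-1)V\}. \]
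Expansion in base $q$ identifies $U_k$ with the set of closed walks of length $k$ whose edge labels lie in $[1]$. All vertices of these walks lie in the bounded set $\sum_j[0,1]{\bf a}_j$. Since closed walks decompose into simple cycles, the minimum
\[ \mu=\min\{w_p(u)/k\mid k\geq1,\ u\in U_k\} \]
exists if some $U_k$ is nonempty, which we assume until Section 7. Up to normalization $\mu$ is a twisted form of Blache's $p$-density. We call the closed walk attached to $u\in U_k$ {\it minimal\/} if $w_p(u)=k\mu$. An edge is {\it critical\/} if it lies on a minimal closed walk. The critical edges form a finite graph whose components are strongly connected. Let $\Sigma$ be its set of vertices and put $g=|\Sigma|$.

\begin{lemma}\label{walk}
For a closed walk of length $k$ one has $\sum_i\ord\theta_{u^{(i)}}\geq k\mu$, with equality if and only if the walk is minimal.
\end{lemma}

\begin{proof}
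Let $u$ be its label. Replace each nonzero $u_j$ by its residue modulo $q^k-1$ in $\{1,\dots,q^k-1\}$. This preserves the support and does not increase $w_p$, and the result lies in $U_k$. Hence $\sum_iw_p(u^{(i)})\geq w_p(u)\geq k\mu$. Now apply Lemma~\ref{theta}.
\end{proof}

The following is an infinite version of a diagonal scaling used in max-plus algebra\cite{SSB}.

\begin{proposition}\label{potential}
There is a function $\phi:V\to{\mathbb Q}_{\geq0}$ with bounded denominators such that every edge $\beta\to\beta'$ with label $u$ satisfies
\[ \ord\theta_u+\phi(\beta)-\phi(\beta')\geq\mu, \]
with equality exactly for the critical edges. The left-hand side tends to infinity with $\beta'$, uniformly in $\beta$ and $u$.
\end{proposition}

\begin{proof}
Choose $\epsilon>0$ with $\ord\theta_u\geq\epsilon\|Au\|$ and put $\phi_0(\beta)=\lfloor\epsilon\|\beta\|\rfloor$. Give each edge the cost
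\[ \ord\theta_u+\phi_0(\beta)-\phi_0(\beta')-\mu\ \geq\ \epsilon(q-1)\|\beta'\|-1-\mu. \]
The cost is at least $1$ unless $\beta'$ lies in a fixed finite set. So there is a constant $c$ such that a simple path or cycle of length $k$ costs at least $k-c$. By Lemma~\ref{walk}, minimal closed walks cost $0$, and the others have positive cost with bounded denominator. Hence there is a rational $\epsilon'$, $0<\epsilon'\leq1$, such that every nonminimal simple cycle of length $k$ costs at least $\epsilon'k$.

Lower the cost of each noncritical edge by $\epsilon'$. Closed walks still have nonnegative cost, so all walks cost at least $-c$. Let $\phi_1(\beta)\in[-c,0]$ be the least cost of a walk, possibly empty, ending at $\beta$. For each edge the new cost plus $\phi_1(\beta)-\phi_1(\beta')$ is nonnegative. It is zero on critical edges, since its sum along a minimal closed walk is zero. Take $\phi=\phi_0+\phi_1+\lceil c\rceil$.
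\end{proof}

Let $\varpi$ be a root of $\pi$ such that $\pi^\mu$ and all $\pi^{\phi(\beta)}$ make sense as integral powers of $\varpi$. Put $K={\mathbb Q}_p(\varpi)$. Its ring of integers $\cO$ has residue field $\FF_p$, and a bar will denote reduction mod $\varpi$. We write $\cO\langle\Lambda\rangle$ and $K\langle\Lambda\rangle$ for the rings of power series with coefficients tending to zero. Set
\[ D={\rm diag}(\pi^{\phi(\beta)}),\qquad D_B=D(B,B),\qquad T=D\Theta D^{-1}. \]
By Proposition~\ref{potential} the columns of $T$ tend to zero, and $\pi^{-\mu}T$ is a matrix over $\cO\langle\Lambda\rangle$. Its reduction is the $\Sigma\times\Sigma$ matrix $H$, extended by zeros, where
\begin{equation}\label{HW}
H(\beta,\beta')=\sum_u\Lambda^u/u!!
\end{equation}
and $u$ runs over the labels of the critical edges from $\beta$ to $\beta'$. By \cite[Proposition 5.14]{AS1} each entry of $H$ is a sum of products $F_{\gamma_0}(\Lambda)\cdots F_{\gamma_{a-1}}(\Lambda^{p^{a-1}})$. Proposition~\ref{potential} shows that every closed walk of critical edges is minimal, so
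\begin{equation}\label{trH}
\Tr H_k=\sum_{u\in U_k,\ w_p(u)=k\mu}\Lambda^u/u!!.
\end{equation}
When $m=n$ and this sum is nonempty, it is $(-1)^n$ times the Hasse invariant of \cite{AS1} over $\FF_{q^k}$.

For $\lambda\in\FF_Q^N$, $Q=q^d$, the matrix $T_d(\hat\lambda)$ acts as a completely continuous operator\cite{Se} on rows tending to zero, and its $k$-th power is $T_{dk}(\hat\lambda)$. We define
\[ C(\lambda,t)=\det\big(I-tT_d(\hat\lambda)\big)=\prod_i(1-\rho_it),\qquad\ord\rho_1\leq\ord\rho_2\leq\cdots. \]
For $z\in\FF_Q$, the value of the series $\exp\pi(t-t^Q)$ at $\hat z$ is $\Psi({\rm Trace}\,z)$. When $m=n$, summing over the torus therefore gives Dwork's trace formula $S_k(\lambda)=(Q^k-1)^n\Tr T_{dk}(\hat\lambda)$, so this definition agrees with that of Section 1.

{\bf Example 1:} Let $m=n=1$ and $A=\{1,-1\}$, so that (\ref{sum}) is a twisted Kloosterman sum. For $q=p$ odd and ${\bf e}=(p-1)/2$, the critical graph consists of a loop at $1/2$ and a loop at $-1/2$. Thus $\mu={\bf e}$ and $H={\rm diag}(\Lambda_1^{\bf e},\Lambda_2^{\bf e})/{\bf e}!$.

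For $q=25$ and ${\bf e}=4$ the vertices in $[-1,1]$ are $1/6$ and $-5/6$. Among labels in $[1]$, the least weights of loops at these vertices are $2$ and $4$, and the least weights of edges between them are $5$ and $1$. So $\mu=2$, $\Sigma=\{1/6\}$, and $H=\Lambda_1^5\Lambda_2$.

{\bf Example 2:} Every finite strongly connected directed graph, with at least one edge and without repeated edges, is a critical graph. Let $q=p$ be odd, let $m=n$, and identify the vertices with the standard basis ${\bf b}_1,\dots,{\bf b}_n$ of $\ZZ^n$. Let $A$ consist of the vectors $p{\bf b}_j-{\bf b}_i$, one for each edge $i\to j$. As lattice of exponents take $\{x\in\ZZ^n\mid\sum x_i\equiv0\bmod{p-1}\}$, and let ${\bf e}=(p-1){\bf b}_1$.

The weight of the walk attached to $u\in U_k$ is the sum of all coordinates of $\beta_1,\dots,\beta_k$, and each vertex contributes at least $1$. So $\mu=1$, and each critical edge satisfies $p(\beta'-{\bf b}_j)=\beta-{\bf b}_i$ for some $i\to j$. The largest value $c$ of $\|\beta'-{\bf b}_j\|_\infty$ on a minimal closed walk satisfies $pc\leq c+1$, so $c=0$. Thus $H=(\Lambda_{ij})$ is the generic matrix supported on the graph. For the graph $2\leftrightarrow1\leftrightarrow3$ one has $\det H=0$.

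\section{Roots of arbitrary slope}

Let $Y\subseteq{\mathbb A}^N_{\FF_q}$ be an irreducible closed subvariety. For $P\in K\langle\Lambda\rangle$ put
\[ \ord_YP=\min\{\ord P(\hat\lambda)\mid\lambda\in Y(\overline\FF_q)\}. \]
Let ${\mathcal A}$ be the perfection of $\FF_q[Y]$. All these evaluations factor through the map to $W({\mathcal A})\otimes_{\ZZ_p}K$ that sends each $\Lambda_j$ to its Teichm\"uller representative. Since $W({\mathcal A})\otimes\cO/\varpi={\mathcal A}$, the minimum is attained exactly on a dense open subset of $Y$. Hence $\ord_Y$ is a $\sigma$-invariant discrete valuation on the quotient of $K\langle\Lambda\rangle$ by the ideal $\{\ord_Y=\infty\}$. Let ${\mathbb K}_Y$ be the completed fraction field of that quotient. For $Y={\mathbb A}^N$ we have $\ord_Y=\ord$, and we embed ${\mathbb K}_Y$ in the completed fraction field of $\cO[[\Lambda]]$, which contains all the $E_\gamma$.

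Let $Y^\circ\subseteq Y$ be open and dense. An element $\xi\in{\mathbb K}_Y$ is {\it analytic on $Y^\circ$} if it is a limit of quotients $P/P'$ with $\ord P'(\hat\lambda)=\ord_YP'<\infty$ for all $\lambda\in Y^\circ$. Such an element has values $\xi(\hat\lambda)$, and these satisfy $\ord\xi(\hat\lambda)\geq\ord_Y\xi$ and $\xi^\sigma(\hat\lambda)=\xi(\hat\lambda^q)$.

Let $\bigwedge^kT_s$ be the matrix of $k\times k$ minors of $T_s$ and put $\tau_k(s)=\ord_Y\bigwedge^kT_s$. This is superadditive in $s$ by the Cauchy--Binet formula. It is convex in $k$ by the theory of elementary divisors, applied to large finite submatrices. So the limits
\[ \nu_k=\nu_k(Y)=\lim_{s\to\infty}\tau_k(s)/s\in[0,\infty] \]
exist and are convex in $k$. Since $\nu_k\geq\tau_k(1)$ and the columns of $T$ tend to zero, $\nu_k/k\to\infty$. We call $r\geq1$ a {\it vertex for $Y$} if $\nu_r<\infty$ and $\nu_r-\nu_{r-1}<\nu_{r+1}-\nu_r$. The next two results show that the points $(k,\nu_k)$ form the generic Newton polygon of $C$ on~$Y$.

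\begin{lemma}\label{polygon}
For $\lambda\in Y(\FF_{q^d})$ one has $\ord(\rho_1\cdots\rho_k)\geq d\nu_k$. Suppose that $r$ is a vertex and that some $r$ of the $\rho_i$ have a product of valuation $d\nu_r$. Then they are $\rho_1,\dots,\rho_r$, and
\[ \ord\rho_r\leq d(\nu_r-\nu_{r-1})<d(\nu_{r+1}-\nu_r)\leq\ord\rho_{r+1}. \]
\end{lemma}

\begin{proof}
The coefficient of $t^k$ in $\prod_i(1-\rho_i^st)=\det(I-tT_{ds}(\hat\lambda))$ has valuation at least $\tau_k(ds)$. By convexity, $s\ord(\rho_1\cdots\rho_k)\geq\tau_k(ds)$, which gives the first assertion. The further hypothesis forces equality for $k=r$, and the rest follows from the cases $k=r\pm1$.
\end{proof}

\begin{theorem}\label{roots}
Let $r$ be a vertex for $Y$.

{\rm (a)} There are a dense open set $Y^\circ\subseteq Y$ and an $r\times r$ matrix $\cF$, analytic on $Y^\circ$, such that for all $d$ and all $\lambda\in Y^\circ(\FF_{q^d})$ one has $\ord(\rho_1\cdots\rho_r)=d\nu_r$ and
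\begin{equation}\label{charpoly}
\prod_{i=1}^r(1-\rho_it)=\det\big(I-t\cF(\hat\lambda)\cF(\hat\lambda^q)\cdots\cF(\hat\lambda^{q^{d-1}})\big).
\end{equation}

{\rm (b)} If $Y={\mathbb A}^N$, or if $A$ is pointed, there are $r$-element sets $B,B'\subseteq V$ for which one may take
\begin{equation}\label{limit}
\cF=\lim_{s\to\infty}\big(E_{q^{s+1}\beta'-\beta}(\Lambda)\big)_{\beta\in B,\beta'\in B'}\,\big(E_{q^s\beta'-\beta}(\Lambda^q)\big)_{\beta\in B,\beta'\in B'}^{-1},
\end{equation}
the limit being for $\ord_Y$. For pointed $A$ one can choose $Y^\circ$ so that the limit also holds uniformly at the points $\hat\lambda$, $\lambda\in Y^\circ$.
\end{theorem}

\begin{proof}
The first step resembles Raghunathan's proof of the multiplicative ergodic theorem\cite{R}. Throughout, $s$ is large, and $O(\pi^{\delta s})$ denotes a quantity with $\ord_Y\geq\delta s$ for some $\delta>0$ independent of $s$.

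Put $X=\bigwedge^rT$. Choose an entry $b_s$ of $X_s$ of valuation $\tau_r(s)$, and let $b_sy_s$ be the column and $b_sz_s$ the row containing it. Diagonalizing finite submatrices of $T_s$ shows that all $2\times2$ minors of $X_s$ have valuation at least $\tau_{r-1}(s)+\tau_{r+1}(s)$. Since $r$ is a vertex,
\begin{equation}\label{rankone}
X_s=b_s\big(y_sz_s+O(\pi^{\delta s})\big).
\end{equation}
We have $X_{s+1}=X_sX^{\sigma^s}=XX_s^\sigma$ and $\tau_r(s+1)-\tau_r(s)=o(s)$. So, up to $O(\pi^{\delta s})$, $y_{s+1}$ is a scalar multiple of $y_s$ and $z_{s+1}$ is a scalar multiple of $z_s^\sigma$. The scalars are units because all these vectors have valuation $0$. The positions of the unit entries of $y_s$ and $z_s$ are therefore independent of $s$, and we may take $b_s=\det T_s(B,B'')$ with $B,B''$ fixed. Then $y_s(B)=z_s(B'')=1$, so there is a column $y$ with
\begin{equation}\label{yz}
y_s=y+O(\pi^{\delta s}),\qquad z_{s+1}=z_s^\sigma+O(\pi^{\delta s}).
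\end{equation}

Put $Z^{(s)}=T_s(V,B'')T_s(B,B'')^{-1}$. Then $\bigwedge^rZ^{(s)}=y_s$, and by Cramer's rule each entry of $Z^{(s)}$ is $0$ or, up to sign, a fixed coordinate of $y_s$. Hence $Z^{(s)}=Z+O(\pi^{\delta s})$ for an integral matrix $Z$ with $\bigwedge^rZ=y$, whose rows indexed by $B$ form the identity matrix. Put ${\mathcal G}=T(B,V)Z^\sigma$. From $T_{s+1}=TT_s^\sigma$ we obtain
\begin{equation}\label{invariant}
TZ^\sigma=Z{\mathcal G},\qquad b_{s+1}/b_s^\sigma=\det{\mathcal G}+O(\pi^{\delta s}).
\end{equation}
The quotient $b_{s+1}/b_s^\sigma$ has valuation $o(s)$. So for some $s_0$ and all $s\geq s_0$ it equals $\det{\mathcal G}$ times a unit congruent to $1$. In particular $\tau_r(s+1)-\tau_r(s)$ is eventually constant, hence
\begin{equation}\label{linear}
\ord_Y\det{\mathcal G}=\nu_r,\qquad\text{$\tau_r(s)-s\nu_r$ is constant for $s\geq s_0$.}
\end{equation}

Let $Y^\circ$ be the set where $\ord b_s(\hat\lambda)=\ord_Yb_s$ for $s=s_0$ and $s=s_0+1$. The difference $b_{s+1}b_{s_0}^\sigma-b_s^\sigma b_{s_0+1}$ has larger $\ord_Y$ than either of its terms, so by induction this equality holds on $Y^\circ$ for all $s\geq s_0$. Thus $Z$ and ${\mathcal G}$ are analytic on $Y^\circ$, and $\ord\det{\mathcal G}(\hat\lambda)=\nu_r$ there.

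For $\lambda\in Y^\circ(\FF_{q^d})$ we get $T_d(\hat\lambda)Z(\hat\lambda)=Z(\hat\lambda){\mathcal G}_d(\hat\lambda)$. Conjugate $T_d(\hat\lambda)$ by the matrix obtained from the identity on replacing the columns indexed by $B$ with $Z(\hat\lambda)$. The result is block triangular with diagonal block ${\mathcal G}_d(\hat\lambda)$. So the eigenvalues of this block are $r$ of the $\rho_i$, and Lemma~\ref{polygon} proves (a) with $\cF=D_B^{-1}{\mathcal G}D_B$.

For (b), put $z'_s=z_s\bigwedge^r(DE^{(0)})^{\sigma^s}$. By (\ref{EQ}), (\ref{rankone}), and (\ref{yz}),
\[ \textstyle\bigwedge^r(DE^{(s)})=b_s\big(yz'_s+O(\pi^{\delta s})\big),\qquad z'_{s+1}=(z'_s)^\sigma+O(\pi^{\delta s}). \]
Since $E^{(0)}\equiv I\pmod\pi$, the row $z_s'$ has the same valuation as $z_s\bigwedge^rD$, and this is at most $\sum_{\beta\in B''}\phi(\beta)$. Choose $B'$ so that the entry $z'_s(B')$ satisfies this bound for one sufficiently large $s$. Its valuation is then the same for all larger $s$. Hence, for certain $b'_s\neq0$,
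\begin{equation}\label{Ecolumn}
\big(\det(DE^{(s)})(J,B')\big)_J=b'_s\big(y+O(\pi^{\delta s})\big),
\end{equation}
where $J$ runs over the $r$-element subsets of $V$. By Cramer's rule again, the matrix $(DE^{(s)})(V,B')\,(DE^{(s)})(B,B')^{-1}$ tends to $Z$. As $DE^{(s+1)}=T(DE^{(s)})^\sigma$, this proves (\ref{limit}) and shows that $b'_{s+1}/(b'_s)^\sigma\to\det{\mathcal G}$. For the last assertion, shrink $Y^\circ$ by applying to the polynomials $\det E^{(s)}(B,B')$ the induction used above for $b_s$.
\end{proof}

\section{Hasse invariants}

In this section $Y={\mathbb A}^N$ and ${\mathbb K}={\mathbb K}_Y$, a field with residue field $\FF_p(\Lambda)$. Theorem~\ref{roots} does not identify the set of all $\lambda$ at which a vertex is attained. We now determine that set and obtain one formula valid on all of it. For $h\in\cO[\Lambda]$ with $\bar h\neq0$, let $R_h\subseteq{\mathbb K}$ be the $p$-adic completion of $\cO[\Lambda,1/h]$. It depends only on $\bar h$ and is stable under $\sigma$. Its elements are analytic functions on the region $|h|=1$ of the closed unit polydisk.

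\begin{theorem}\label{main}
Let $r$ be a vertex for ${\mathbb A}^N$. There is a nonzero polynomial $\cH\in\FF_p[\Lambda]$, with lifting $h\in\cO[\Lambda]$, that has the following properties.

{\rm (a)} There are an $r$-element set $B'\subseteq V$ and finitely many $c_J\in K[\Lambda,1/h]$, indexed by $r$-element sets $J\subseteq V$, such that for
\[ W_s=\sum_Jc_J\det\big(E_{q^s\beta'-\beta}\big)_{\beta\in J,\beta'\in B'} \]
the limit $\cU=\lim_sW_{s+1}(\Lambda)/W_s(\Lambda^q)$ exists, and $\pi^{-\nu_r}\cU$ is a unit of $R_h$ with reduction $\cH$.

{\rm (b)} If $\lambda\in\FF_{q^d}^N$ and $\cH(\lambda)\neq0$, then $\ord(\rho_1\cdots\rho_r)=d\nu_r$ and
\[ \rho_1\cdots\rho_r=\cU(\hat\lambda)\,\cU(\hat\lambda^q)\cdots\cU(\hat\lambda^{q^{d-1}}). \]

{\rm (c)} If $\lambda\in\FF_{q^d}^N$ and $\cH(\lambda)=0$, then $\ord(\rho_1\cdots\rho_r)>d\nu_r$.
\end{theorem}

\begin{proof}
Keep the notation of the preceding proof. Put $\Xi=\pi^{-\nu_r}\bigwedge^rT$ and $\eta=\pi^{-\nu_r}\det{\mathcal G}$. By (\ref{rankone})--(\ref{linear}), after multiplying $y$ by a power of $\varpi$ we have
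\begin{equation}\label{Xi}
\Xi y^\sigma=\eta y,\qquad\ord\eta=0,\qquad\Xi_s-y\zeta_s\to0,
\end{equation}
for certain rows $\zeta_s$ of valuation $0$. We remain free to multiply $y$ by any $\xi\in{\mathbb K}$ of valuation $0$; this multiplies $\eta$ by $\xi^\sigma/\xi$.

We first construct a Frobenius-stable lattice, a device used by Katz\cite{K}. The letter $P$ will denote a row over $K\langle\Lambda\rangle$ whose entries tend to zero. By (\ref{Xi}), $\ord P\Xi_s\to\ord Py$. Let
\[ \cM=\{P\mid\ord P\Xi_s\geq0\text{ for all $s\geq0$}\}. \]
The rows in $\cM$ are integral. Since the $\Xi_s$ are bounded, $\cM$ contains all rows of sufficiently large valuation. For given $s$ write uniquely
\begin{equation}\label{decomp}
P\Xi_s=\sum_{w\in[s]}\Lambda^wP_w^{\sigma^s},\qquad\text{so that}\qquad\eta_sPy=\sum_{w\in[s]}\Lambda^w(P_wy)^{\sigma^s}.
\end{equation}
Then $\ord P\Xi_{s+k}=\min_w\ord P_w\Xi_k$ for all $k\geq0$. This has two consequences:
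\begin{enumerate}
\item[(i)] if $P\in\cM$, then all $P_w\in\cM$;
\item[(ii)] if $\ord Py\geq0$, then all $P_w\in\cM$ once $s$ exceeds a bound that depends only on a lower bound for $\ord P$.
\end{enumerate}

Let ${\mathfrak a}=\{\overline{Py}\mid P\in\cM\}$, an $\FF_p[\Lambda]$-submodule of $\FF_p(\Lambda)$. It is nonzero, by (ii) and (\ref{decomp}) applied to any $P$ with $\ord Py=0$. It is also finitely generated. Indeed, for $P\in\cM$ we have
\[ Py=\sum_J(P\Xi)(J)\,\eta^{-1}y(J)^\sigma,\qquad(P\Xi)(J)\in\cO\langle\Lambda\rangle. \]
The columns of $\Xi$ tend to zero, so outside a finite set of $J$, independent of $P$, the terms have positive valuation. Thus ${\mathfrak a}$ lies in a finitely generated submodule of ${\mathbb K}/\{\ord>0\}$ over the noetherian ring $\cO\langle\Lambda\rangle$.

Rescale $y$ so that ${\mathfrak a}$ is an ideal of $\FF_p[\Lambda]$ whose elements have no common factor, and define $\cH=\bar\eta$. By (i) and (\ref{decomp}), $\cH{\mathfrak a}\subseteq{\mathfrak a}^q$. Hence $\cH$ is a polynomial. Moreover ${\mathfrak a}$ generates a nonzero idempotent ideal of the noetherian domain $\FF_p[\Lambda,1/\cH]$, that is, the unit ideal. So there is a row $P^*$ over $K[\Lambda,1/h]$, which by approximation we may take to have finite support, with $P^*y\equiv1\pmod\varpi$. Dividing $y$ by $P^*y$ changes neither ${\mathfrak a}$ nor $\cH$, so we may assume $P^*y=1$.

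We claim that the entries of $y$ lie in $R_h[1/p]$. Let ${\mathcal N}$ be their span over $K[\Lambda,1/h]$; it contains $1$. By (ii) and (\ref{decomp}), every element of ${\mathcal N}$ of valuation $\geq0$ has its reduction in $\FF_p[\Lambda,1/\cH]$. Subtracting a lifting of that reduction and dividing by $\varpi$ gives another such element. Iterating proves the claim. It follows that $\eta=P^*\Xi y^\sigma$ lies in $R_h[1/p]$, and since $\bar\eta=\cH$ it is a unit of $R_h$.

Let $W_s$ be the product of $P^*$ with the column (\ref{Ecolumn}). The vector called $y$ there is $\xi$ times the present $y$, for some $\xi\in{\mathbb K}^\times$. Then $W_s/b_s'\to\xi$, so
\[ W_{s+1}/W_s^\sigma\to(\xi/\xi^\sigma)\det{\mathcal G}=\pi^{\nu_r}\eta. \]
This proves (a).

If $\cH(\lambda)\neq0$, then $y(\hat\lambda)$ is a bounded column, nonzero because $P^*y=1$. It is an eigenvector of $\bigwedge^rT_d(\hat\lambda)$ with eigenvalue $\prod_{i<d}\cU(\hat\lambda^{q^i})$. This number is therefore a reciprocal zero of the Fredholm determinant of $\bigwedge^rT_d(\hat\lambda)$ \cite[Proposition 11]{Se}. Comparing traces of powers shows that those reciprocal zeros are the products of $r$ of the $\rho_i$. Lemma~\ref{polygon} now gives (b).

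To prove (c), suppose first that $\cH(\lambda)=0$ and that there is $P'\in\cM$ for which $j'=\overline{P'y}$ does not vanish at $\lambda$. Put $\alpha=\Xi_d(\hat\lambda)$ and let $\cM_\lambda$ be the $\cO[\zeta_{q^d-1}]$-span of the rows $P(\hat\lambda)$, $P\in\cM$. By (i) it is stable under $\alpha$. For $P\in\cM$ put $j=\overline{Py}$, and let $\tilde j,\tilde j'$ be polynomial liftings of $j,j'$. Applying (ii) to $(\tilde j'P-\tilde jP')/\varpi$, we find $k$, independent of $P$, such that
\[ P(\hat\lambda)\alpha^k\equiv\frac{j(\lambda)}{j'(\lambda)}P'(\hat\lambda)\alpha^k\pmod{\varpi\cM_\lambda}. \]
Apply this to each $P_w$ in (\ref{decomp}) with $s=d$, and sum. The result is
\[ P(\hat\lambda)\alpha^{k+1}\equiv\frac{\bar\eta_d(\lambda)j(\lambda)}{j'(\lambda)}P'(\hat\lambda)\alpha^k\equiv0\pmod{\varpi\cM_\lambda}. \]
So the powers of $\alpha$ tend to zero, and $\ord(\rho_1\cdots\rho_r)>d\nu_r$.

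Now let $Y'$ be an irreducible component of the hypersurface $\cH=0$. The elements of ${\mathfrak a}$ have no common factor, so the case just treated covers a dense open subset of $Y'$. Suppose that (c) fails at some point of $Y'$. We have $\nu_k(Y')\geq\nu_k$ for all $k$, and Lemma~\ref{polygon} gives $\nu_r(Y')=\nu_r$. Hence $r$ is a vertex for $Y'$. By Theorem~\ref{roots}(a), assertion (c) then fails on a dense open subset of $Y'$, a contradiction.
\end{proof}

\section{The first slope and $A$-hypergeometric series}

At the first vertex the limit can be taken inside the series. Call $v\in{\mathbb Q}^N$ {\it minimal\/} if $v=u/(1-q^k)$ with $u\in U_k$ and $w_p(u)=k\mu$. Then $-1\leq v_j\leq0$. The base $q$ digits of $v\in\ZZ_p^N$ label a periodic walk $\beta_0\to\beta_1\to\cdots$ of critical edges, with $\beta_0=-Av$. Deleting the first digit gives a minimal vector $v'$, with $v=u^{(0)}+qv'$. Let $v^{\langle i\rangle}$ be obtained from $v$ by deleting the first $i$ base $p$ digits, and put
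\[ G(v)=\pi^{w_p(u^{(0)})}\prod_{i=0}^{a-1}\prod_{j=1}^N\Gamma_p\big(-v_j^{\langle i\rangle}\big), \]
where $\Gamma_p$ is Morita's gamma function. Write $\nsupp(v)=\{j\mid v_j\in\ZZ_{<0}\}$. For $\beta\in V$ define
\[ \Phi_{\beta,v}(\Lambda)=\sum_l[v]_l\Lambda^{v+l},\qquad[v]_l=\pi^{|l|}\prod_{j=1}^N\frac{\Gamma(v_j+1)}{\Gamma(v_j+l_j+1)}. \]
The sum is over all $l\in\ZZ^N$ with $A(v+l)=-\beta$ and $\nsupp(v+l)=\nsupp(v)$, and each quotient of gamma functions is read as a rational function of $v_j$.

\begin{lemma}\label{nsupp}
Let $v$ be minimal. If $-A(v+l)\in V$ and $\nsupp(v+l)\subseteq\nsupp(v)$, then the two sets are equal.
\end{lemma}

\begin{proof}
Suppose not. In $u=(1-q^k)v$ replace $u_j=q^k-1$ by $0$ for all $j\in\nsupp(v)\setminus\nsupp(v+l)$. The resulting $u^*$ has smaller weight, so $u^*\notin U_k$. Hence for some $i>m$ we have $u_j^*=0$ whenever ${\bf a}_j$ has positive $i$-th coordinate. For all such $j$ we get $v_j+l_j\in\NN$. So the $i$-th coordinate of $A(v+l)$ is nonnegative, contradicting $-A(v+l)\in V$.
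\end{proof}

Thus each exponent of $\Phi_{\beta,v}$ has minimal negative support. By \cite[Proposition 3.4.13]{SST}, this implies that $\Phi_{\beta,v}$ is a formal solution of the $A$-hypergeometric system with parameter $-\beta$. Let $v^{[s]}\in[s]$ be the residue of $v$ modulo $q^s$ and put $c_s(v)=\pi^{|v^{[s]}|}/v^{[s]}!$.

\begin{proposition}\label{series}
For minimal $v$ one has, coefficient by coefficient,
\[ \Phi_{\beta,v}=\lim_{s\to\infty}c_s(v)^{-1}\Lambda^{v-v^{[s]}}\Theta_s(\beta,\beta_s). \]
Moreover $\ord\Phi_{\beta,v}\geq\phi(\beta_0)-\phi(\beta)$, and $c_{s+1}(v)/c_s(v')\to G(v)$.
\end{proposition}

\begin{proof}
The exponents in $\Theta_s(\beta,\beta_s)$ are vectors $v^{[s]}+l\in\NN^N$ with $A(v+l)=-\beta$. Fix $l$ satisfying this equation. If $v_j=0$ and $l_j<0$ for some $j$, then $\Lambda^{v+l}$ occurs on neither side. Otherwise $\nsupp(v+l)=\nsupp(v)$ by Lemma~\ref{nsupp}. For $-1<v_j<0$ both $v_j^{[s]}$ and $q^s-v_j^{[s]}$ tend to infinity, so $w=v^{[s]}+l$ lies in $[s]$ for large $s$. The coefficient of $\Lambda^w$ is then $\pi^{|w|}/w!=c_s(v)[v^{[s]}]_l$, and $[v^{[s]}]_l\to[v]_l$.

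By Proposition~\ref{potential},
\[ \ord c_s(v)=s\mu+\phi(\beta_s)-\phi(\beta_0),\qquad\ord\Theta_s(\beta,\beta_s)\geq s\mu+\phi(\beta_s)-\phi(\beta), \]
which gives the estimate. For integers $i=i_0+pi_1\geq0$ with $0\leq i_0<p$, the functional equation of $\Gamma_p$ gives $\pi^i/i!=\pi^{i_0}\Gamma_p(-i)\,\pi^{i_1}/i_1!$. Apply this $a$ times and use the continuity of $\Gamma_p$ to get the last assertion.
\end{proof}

Let $\bar\Phi_v$ be the reduction of the column $(\pi^{\phi(\beta)-\phi(\beta_0)}\Phi_{\beta,v})_{\beta\in\Sigma}$. By Proposition~\ref{series} it is the limit of $v^{[s]}!!\,\Lambda^{v-v^{[s]}}H_s(\Sigma,\beta_s)$, so
\begin{equation}\label{lucas}
\bar\Phi_v=u^{(0)}!!\,H\bar\Phi_{v'}^\sigma.
\end{equation}
To study linear relations among these series we use Cartier operators, in the manner of Christol\cite{C}. For a row $P\in\FF_q[\Lambda]^\Sigma$ write
\[ PH_k=\sum_{w\in[k]}\Lambda^w(\kappa_{k,w}P)^{\sigma^k}. \]
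Each $\kappa_{k,w}$ is a composite of $k$ operators $\kappa_{1,u}$, and conversely. Call a space of rows {\it stable\/} if it is preserved by these operators. Call $P$ {\it periodic\/} if $P\neq0$ and $\kappa_{k,w}P=P$ for some $k\geq1$ and $w$. Let $\varepsilon_\beta$, $\beta\in\Sigma$, be the standard basis rows.

\begin{lemma}\label{cartier}
{\rm (a)} If $PH_s\neq0$ for all $s$, then every stable space containing $P$ contains a periodic row.

{\rm (b)} There are finitely many periodic rows $P$, and for each of them there is a minimal $v$ with $P\bar\Phi_v\neq0$.

{\rm (c)} If $m=n$, a stable space containing a periodic row contains $\varepsilon_\beta$ for all $\beta$ in some component of the critical graph.
\end{lemma}

\begin{proof}
For $c\geq1$, the $\kappa_{1,u}$ preserve the finite set of rows of degree at most $c$ in each variable. The hypothesis of (a) gives arbitrarily long sequences of nonzero rows, starting with $P$, each obtained from the last by some $\kappa_{1,u}$. A repetition proves (a).

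A walk of critical edges is determined by its first vertex, its length, and its label. So $\kappa_{k,w}$ sends each monomial row $\Lambda^l\varepsilon_\beta$ to a multiple of a single monomial row. If it fixes $P$, it therefore permutes the monomials of $P$, and after replacing it by a power we may assume that it fixes each of them. This means that, for each monomial $\Lambda^l\varepsilon_\beta$ of $P$, the vector $w+(q^k-1)l$ is the label of a minimal closed walk of length $k$ at $\beta$. Hence $l\in\{0,1\}^N$, and $w_j=0$ when $l_j=1$. In particular the periodic rows are finite in number.

The vector $v_l=w/(1-q^k)-l$ is minimal, and $\beta=-Av_l$ is determined by $l$. Distinct $l$ give distinct sets $\nsupp(v_l)$. All exponents of $\bar\Phi_{v_l}$ have the same negative support as $v_l$. So only the monomial $\Lambda^l\varepsilon_\beta$ contributes to the coefficient of $\Lambda^{w/(1-q^k)}$ in $P\bar\Phi_{v_l}$, and that coefficient is nonzero. This proves (b).

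If $m=n$, the label of a minimal closed walk has no coordinate $q^k-1$, because such a coordinate could be replaced by $0$. So $l=0$ and $P$ is a multiple of some $\varepsilon_\beta$. For a critical edge $\beta\to\beta'$ with label $u$ we have $\kappa_{1,u}\varepsilon_\beta=\varepsilon_{\beta'}/u!!$, and (c) follows.
\end{proof}

The series $\Phi_{\beta,v}$ can be infinite in two opposite directions, so they cannot in general be divided by one another. They can, however, be multiplied by polynomials. Let $\cF$ be a matrix over $R_h[1/p]$ and let $\Phi,\Phi'$ be columns of formal series with bounded coefficients. We write $\cF\Phi'=\Phi$ if there are integers $j_k\geq0$ and polynomial matrices $P^{(k)}$ with
\[ \ord(h^{j_k}\cF-P^{(k)})\to\infty\quad\text{and}\quad\ord(h^{j_k}\Phi-P^{(k)}\Phi')\to\infty. \]
This is the usual product whenever the series lie in a ring in which $h$ has an inverse with integral coefficients.

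Let $r$ now be the rank of $H_g$ over $\FF_p(\Lambda)$. Choose any nonzero $r\times r$ minor $\det H_g(B,B'')$ and let $h\in\cO[\Lambda]$ be a lifting of it. Write $\Phi_{B,v}$ for the column $(\Phi_{\beta,v})_{\beta\in B}$.

\begin{theorem}\label{first}
{\rm (a)} For $\lambda\in\FF_{q^d}^N$ one has $\ord\rho_i\geq d\mu$ for all $i$, and the number of $i$ for which equality holds is the rank of $H_g(\lambda)$. One has $r\geq1$, so $(r,r\mu)$ is the first vertex of the generic Newton polygon.

{\rm (b)} There is a unique $r\times r$ matrix $\cF$ over $R_h[1/p]$ such that
\[ \cF(\Lambda)\,\Phi_{B,v'}(\Lambda^q)=G(v)\,\Phi_{B,v}(\Lambda)\quad\text{for all minimal $v$.} \]
Finitely many $v$ suffice to determine it. If $m=n$, it suffices to take one orbit $v,v',v'',\dots$ from each component of the critical graph.

{\rm (c)} This matrix satisfies $(\ref{charpoly})$ whenever $\bar h(\lambda)\neq0$.
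\end{theorem}

As the minor varies, (c) covers every $\lambda$ at which the first vertex is attained.

\begin{proof}
Put $\Omega=\pi^{-\mu}T$. The reduction of $C(\lambda,t/\pi^{d\mu})$ is $\det(I-tH_d(\lambda))$. Its degree is the rank of a high power of $H_d(\lambda)$. The ranks of the iterates of a semilinear map on a $g$-dimensional space over a perfect field are constant from the $g$-th on, so this degree is the rank of $H_g(\lambda)$. By (\ref{trH}), $H_s\neq0$ for infinitely many $s$. This proves~(a).

Similarly, for $s\geq g$ the matrices $H_s$ all have the same column space over $\FF_p(\Lambda)$. A basis is given by $\bar Z=H_g(V,B'')H_g(B,B'')^{-1}$. Since $H_{g+1}=HH_g^\sigma$, we have $H\bar Z^\sigma=\bar Z\cdot H(B,V)\bar Z^\sigma$. The left-hand side has rank $r$ at every point where $\bar h\neq0$, so $H(B,V)\bar Z^\sigma$ is invertible over $\FF_p[\Lambda,1/\bar h]$.

We now adapt Dwork's fixed point argument\cite{D2}. Consider the $V\times r$ matrices $Z$ over $R_h$ that reduce to $\bar Z$ and whose rows indexed by $B$ form the identity. The map $Z\mapsto\Omega Z^\sigma(\Omega(B,V)Z^\sigma)^{-1}$ preserves this complete metric space. Fix a member $Z_0$ and write $\Omega_g=Z_0\Omega_g(B,V)+\varpi\Delta$ with $\Delta$ integral. The $g$-th iterate of the map is
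\[ Z\mapsto Z_0+\varpi\Delta Z^{\sigma^g}\big(\Omega_g(B,V)Z^{\sigma^g}\big)^{-1}, \]
a contraction. So there is a fixed point: $\Omega Z^\sigma=Z{\mathcal G}$ with ${\mathcal G}\in{\rm GL}_r(R_h)$. Put $\cF=\pi^\mu D_B^{-1}{\mathcal G}D_B$. Then (c) follows as in the proof of Theorem~\ref{roots}(a).

Let $\Pi=I-Z\,I(B,V)$. Then $\Pi\Omega_g\equiv0\pmod\varpi$ and $\Pi\Omega_gZ^{\sigma^g}=0$. The latter gives $\Pi\Omega_{g+s}=(\Pi\Omega_g)(\Pi\Omega_s)^{\sigma^g}$. So $\Omega_s\equiv Z\Omega_s(B,V)$ modulo $\varpi^{\lfloor s/g\rfloor}$, and therefore
\[ \Omega_{s+1}(B,V)\equiv{\mathcal G}\,\Omega_s(B,V)^\sigma\pmod{\varpi^{\lfloor s/g\rfloor}}. \]
For minimal $v$ it follows that
\[ c_s(v')^{-1}\big(\Theta_{s+1}(B,\beta_{s+1})-\cF\,\Theta_s(B,\beta_{s+1})^\sigma\big)\to0. \]
Multiply by $h^j$, replace $h^j\cF$ by a polynomial approximation $P$, multiply by $\Lambda^{v-v^{[s+1]}}$, and let $s\to\infty$. By Proposition~\ref{series},
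\[ \ord\big(h^jG(v)\Phi_{B,v}-P\Phi_{B,v'}^\sigma\big)\geq\ord(h^j\cF-P)-\max_\Sigma\phi. \]
This proves the functional equation.

For uniqueness, let ${\mathcal V}$ be a finite union of orbits of $v\mapsto v'$, and let ${\mathcal N}$ be the space of rows $P$ with $P\bar\Phi_v=0$ for all $v\in{\mathcal V}$. Substituting (\ref{lucas}) and separating exponents modulo $q\ZZ^N$ shows that ${\mathcal N}$ is stable. By Lemma~\ref{cartier}(b) we can choose ${\mathcal V}$ so that ${\mathcal N}$ contains no periodic row. If $m=n$, one orbit from each component is enough, by Lemma~\ref{cartier}(c) and the fact that $\varepsilon_{\beta_0}\bar\Phi_v\neq0$.

Suppose that two different matrices satisfy the equations for $v\in{\mathcal V}$. Multiply their difference by a suitable power of $h$, approximate it by a polynomial matrix, multiply on the right by $D_B^{-1}$, and scale a row of least valuation to have valuation $0$. Its reduction is a nonzero polynomial row, supported on $B$, that annihilates all $\bar\Phi_v^\sigma$, $v\in{\mathcal V}$. Separating exponents modulo $q\ZZ^N$ gives a nonzero $P\in{\mathcal N}$ supported on $B$. The rows of $H_s$ indexed by $B$ are independent, so $PH_s\neq0$ for all $s$. This contradicts Lemma~\ref{cartier}(a).
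\end{proof}

{\bf Remark:} At the first vertex the lattice $\cM$ of Section 5 consists of all integral rows, so $\cH$ is explicit. If $\bar y$ is a nonzero column of $\bigwedge^rH_g$ divided by the greatest common divisor of its entries, then $(\bigwedge^rH)\bar y^\sigma=\cH\bar y$. In particular $\cH=\det H$ when this determinant is nonzero.

Lemma~\ref{cartier} also gives an analogue of Igusa's irreducibility theorem for the $p$-torsion of elliptic curves. Let ${\mathcal T}$ be the space of columns $y$ indexed by $\Sigma$, with entries in a separable closure of $\FF_q(\Lambda)$, such that $y=Hy^{(q)}$, where $y^{(q)}$ is the column of $q$-th powers. Every solution is a combination of the columns of $\bar Z$, so by Lang's theorem ${\mathcal T}$ has dimension $r$ over $\FF_q$. It is the mod $\varpi$ Galois representation attached to the first slope. We have ${\mathcal T}=\bigoplus_i{\mathcal T}_i$, where ${\mathcal T}_i$ consists of the solutions supported on the $i$-th component of the critical graph. The argument for $r\geq1$, applied to each block of $H$, shows that ${\mathcal T}_i\neq0$.

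\begin{theorem}\label{irred}
If $m=n$, each ${\mathcal T}_i$ is an irreducible representation of the absolute Galois group of $\FF_q(\Lambda)$.
\end{theorem}

\begin{proof}
Let ${\mathcal T}'\subsetneq{\mathcal T}_i$ be a subrepresentation. Let ${\mathcal N}$ be the space of polynomial rows, supported on the $i$-th component, that annihilate ${\mathcal T}'$. For $y\in{\mathcal T}$ we have $Py=\sum_{u\in[1]}\Lambda^u\big((\kappa_{1,u}P)y\big)^q$. The monomials $\Lambda^u$ are independent over the field of $q$-th powers of the separable closure, so ${\mathcal N}$ is stable. Solutions that are independent over $\FF_q$ remain so over the separable closure. By Galois descent, some $P\in{\mathcal N}$ therefore fails to annihilate ${\mathcal T}_i$, and then $PH_s\neq0$ for all $s$. By Lemma~\ref{cartier}, ${\mathcal N}$ contains every $\varepsilon_\beta$ of the component. Hence ${\mathcal T}'=0$.
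\end{proof}

{\bf Example 1 (cont.):} For $q=p$ and ${\bf e}=(p-1)/2$ the minimal vectors are $(-1/2,0)$ and $(0,-1/2)$. With $z^2=\Lambda_1\Lambda_2$, the four series form the matrix
\[ \Phi=\begin{pmatrix}\Lambda_1^{-1/2}\cosh2\pi z&\Lambda_1^{-1/2}\sinh2\pi z\\ \Lambda_2^{-1/2}\sinh2\pi z&\Lambda_2^{-1/2}\cosh2\pi z\end{pmatrix}, \]
and $\cF=\pi^{\bf e}\Gamma_p(1/2)\Phi(\Lambda)\Phi(\Lambda^p)^{-1}$. For $\lambda\in(\FF_p^\times)^2$ the $L$-function has degree $2$, so $S_1(\lambda)$ is the value at $\hat\lambda$ of the power series
\[ -\Tr\cF=-\pi^{\bf e}\,\Gamma_p(1/2)\,(\Lambda_1^{\bf e}+\Lambda_2^{\bf e})\cosh\big(2\pi(z-z^p)\big). \]
This is Sali\'e's evaluation. Its leading coefficient is the Hasse invariant $-(\lambda_1^{\bf e}+\lambda_2^{\bf e})/{\bf e}!$ found in \cite[Section 6]{AS1}. For $q=25$ and ${\bf e}=4$ the only minimal vector is $v=(-5/24,-1/24)$, and the root of least slope is determined by the two-sided series $\sum_{l\in\ZZ}[v]_{(l,l)}\Lambda^v(\Lambda_1\Lambda_2)^l$.

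\section{Affine sums and $L$-functions}

Let $m$ be as in Section 2. Define $S_k(\lambda)$ by (\ref{sum}), but with $x$ running over $(\FF_{Q^k}^\times)^m\times\FF_{Q^k}^{n-m}$, and put $L(\lambda,t)=\exp(\sum_kS_k(\lambda)t^k/k)$. For $J\subseteq\{m+1,\dots,n\}$, let $A_J$ be the set of exponents that remain after setting $x_i=0$ for all $i>m$, $i\notin J$. Let $C_J(\lambda,t)$ be the Fredholm determinant of Section 3 for $A_J$, in $m$ toric and $|J|$ affine variables. Theorems~\ref{roots}, \ref{main}, and~\ref{first} apply to each $C_J$. If all the corresponding sets $U_k$ are empty, the proof of Lemma~\ref{walk} shows that there are no closed walks; all traces then vanish and we put $C_J=1$.

The sum of $\hat x^i$ over $x\in\FF_Q$ is $Q$ for $i=0$, is $Q-1$ for positive multiples $i$ of $Q-1$, and is zero for the other $i\in\NN$. Sorting the terms of the trace formula by the set $J$ of affine variables that occur in them gives
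\[ S_k(\lambda)=\sum_J(Q^k-1)^{m+|J|}Q^{k(n-m-|J|)}\sum_{\rho}\rho^k, \]
where $\rho$ runs over the reciprocal zeros of $C_J(\lambda,t)$. Hence
\begin{equation}\label{product}
L(\lambda,t)=\prod_J\prod_{i=0}^{m+|J|}C_J(\lambda,Q^{n-i}t)^{(-1)^{i+1}\binom{m+|J|}{i}}.
\end{equation}
The following result replaces the congruences of \cite[Theorems 6.6 and 7.9]{AS1} by equalities.

\begin{theorem}\label{Lfunction}
Suppose that $A$ is pointed. Then ${\mathbb A}^N$ is a finite disjoint union of locally closed subsets with the following property. On each of them there are matrices $\cF^{J,i}$, each empty or of the form $(\ref{limit})$ for the set $A_J$, such that for every $Q=q^d$ and every $\FF_Q$-point $\lambda$ of the subset
\begin{align*}
L(\lambda,t)&=\prod_J\prod_{i=0}^{m+|J|}\det\big(I-Q^{n-i}t\,\cF^{J,i}_d(\hat\lambda)\big)^{(-1)^{i+1}\binom{m+|J|}{i}},\\
S_1(\lambda)&=\sum_J\sum_{i=0}^{m+|J|}(-1)^i\binom{m+|J|}{i}Q^{n-i}\Tr\big(\cF^{J,i}(\hat\lambda)\cdots\cF^{J,i}(\hat\lambda^{q^{d-1}})\big).
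\end{align*}
\end{theorem}

\begin{proof}
The function $L(\lambda,t)$ is rational. By Deligne\cite[Section 3.3]{De}, its reciprocal zeros and poles are algebraic integers that are pure of weight at most $2n$, so they divide $Q^{2n}$. In the factor of (\ref{product}) indexed by $(J,i)$ we may therefore discard all $\rho$ with $\ord\rho>(n+i)\ord Q$, since these contributions cancel.

Let $Y$ be irreducible and closed. Let $r$ be the number of slopes $\nu_k-\nu_{k-1}$ of $C_J$ on $Y$ that are at most $(n+i)\ord q$. Then $r$ is zero or a vertex. By Theorem~\ref{roots} and Lemma~\ref{polygon}, on a dense open subset of $Y$ the $\rho$ that remain are exactly the eigenvalues of $\cF^{J,i}_d(\hat\lambda)$, for an $r\times r$ matrix $\cF^{J,i}$ of the form (\ref{limit}). Intersect these open sets over all $(J,i)$ and use noetherian induction on the complement. The second formula is the coefficient of $t$ in the first.
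\end{proof}

{\bf Remark:} If $A$ is not pointed, the same proof gives these formulas on a dense open subset of ${\mathbb A}^N$. To reach all $\lambda$, adjoin two affine variables and consider
\[ x_{n+1}f_\lambda(x)+x_{n+1}x_{n+2}-x_{n+2}. \]
Its set of exponents is pointed. Summation over $x_{n+2}$ forces $x_{n+1}=1$, so its $L$-function is $L(\lambda,Qt)$. Thus Theorem~\ref{Lfunction}, applied to this larger set of exponents, evaluates every sum in every family.

\end{document}
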